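\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title[Flops for co-rank one foliations]{On the existence of flops for co-rank one foliations on threefolds}
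\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Z$ be a flopping contraction for a co-rank one F-dlt foliation $\F$ on a klt threefold. We prove that $Z$ is potentially klt if and only if $K_\F$ descends to $Z$, if and only if the exceptional curve has no cycles. In that case the $D$-flop exists for every $D$. We also show that flops do not exist in general, even for simple singularities on a smooth threefold. Finally, we exhibit a Gorenstein canonical co-rank one foliation on a threefold whose singularities are not rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal models of a variety are related to each other by flops \cite{Kaw08}. Flops of klt pairs always exist \cite{BCHM}, whereas flops of log canonical pairs may not \cite{Kol10}. For co-rank one foliations on threefolds, the MMP was developed in \cite{Spi20,CS21} in the class of F-dlt singularities, and flop connections between its outputs were studied in \cite{JV23}. In this article we ask whether a given flopping contraction can be flopped.

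Let $(\F,\Delta)$ be a foliated pair on a normal threefold $X$. Following \cite{CMS26}, a \textbf{flopping contraction} is a projective birational morphism $f:X\to Z$ onto a normal variety, with one-dimensional exceptional locus, such that $K_\F+\Delta\equiv_f0$. We do not require $\rho(X/Z)=1$. Let $D$ be a $\Q$-Cartier divisor with $-D$ ample over $Z$. The \textbf{$D$-flop} is a small projective birational morphism $X^+\to Z$ from a normal variety on which the strict transform of $D$ is $\Q$-Cartier and ample over $Z$.

The best results so far are due to Cascini, Mascharak and Spicer. They construct the $D$-flop when $X$ and $(\F,\Delta)$ are klt \cite[Theorem 1.3]{CMS26}. For an F-dlt foliation they construct it under the following additional assumptions \cite[Theorem 1.2]{CMS26}: $X$ is smooth, the exceptional curve is irreducible, and this curve lies on a normal separatrix $S$ such that $-S$ is $f$-ample. The general F-dlt case is left open there. The difficulty is that every curve of simple singularities is a log canonical centre, so that we are in the situation in which flops of pairs can fail to exist.

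Our main theorem needs none of these assumptions. We say that a reduced curve \textbf{has no cycles} if the following graph is a forest: its vertices are the irreducible components and the singular points, and there is one edge for each branch of a component at a singular point.

\begin{theorem}\label{MT}
Let $(\F,\Delta)$ be a co-rank one F-dlt pair on a potentially klt threefold $X$, and let $f:X\to Z$ be a flopping contraction. Assume that $\lfloor\Delta\rfloor=0$ or, more generally, that every $f$-exceptional curve is tangent to $\F$. Then the following are equivalent:
\begin{enumerate}
\item $K_\F+\Delta\sim_{\Q,f}0$;
\item the exceptional locus of $f$ has no cycles;
\item $R^1f_*\OO_X=0$;
\item $Z$ is potentially klt.
\end{enumerate}
If these conditions hold, then the $D$-flop exists for every $\Q$-Cartier divisor $D$ such that $-D$ is $f$-ample.
\end{theorem}

Our second theorem shows that the unconditional statement is false, and that Theorem \ref{MT} does not extend to canonical singularities.

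\begin{theorem}\label{MT2}
In each of the following two cases there exist a smooth quasi-projective threefold $X$, a co-rank one foliation $\F$ on $X$, a $K_\F$-flopping contraction $f:X\to Z$ and a divisor $D$ with $-D$ ample over $Z$, such that the $D$-flop does not exist:
\begin{enumerate}
\item $\F$ has simple singularities, and in particular it is F-dlt;
\item $\F$ has canonical singularities and $K_\F\sim_f0$.
\end{enumerate}
In case (2), the induced foliation on $Z$ is canonical and has Cartier canonical divisor, but $Z$ does not have rational singularities, and $R^1f_*\OO_X(K_\F)\neq0$.
\end{theorem}

In particular, the Grauert--Riemenschneider theorem of Hacon and Langer for canonical foliated surfaces \cite{HL21} does not extend to co-rank one foliations on normal threefolds.

\begin{remark}
Some hypothesis on $\lfloor\Delta\rfloor$ is needed in Theorem \ref{MT}. Let $X$ be the total space of the sum of two negative line bundles on an elliptic curve, let $\F$ be given by the projection, and let $\Delta$ be the sum of the two coordinate divisors. The contraction of the zero section satisfies (1) and (2), but not (3).
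\end{remark}

Let us describe the proof of Theorem \ref{MT}. As in \cite{CS21,CMS26}, we first compare $K_\F$ with $K_X+S$, where $S=\sum S_j$ is the sum of the formal separatrices along the exceptional curve. This is done in Section \ref{s:sep}, and it gives a log canonical pair. The new step, in Section \ref{s:res}, is the passage from log canonical to klt. The residues of the foliation give a relation $\sum\lambda_jS_j\equiv0$ with complex coefficients. This is a form of the Camacho--Sad formula \cite{CaS82}, which is also used, in a different way, in \cite{CMS26}. Each rational coordinate of the relation is a direction in which we can perturb $S$. By non-resonance, every log canonical place over the exceptional curve is destroyed by one of these perturbations, and so a general anti-pluricanonical divisor has none.

We prove Theorem \ref{MT} in Section \ref{s:proof}. In the last section we construct the examples of Theorem \ref{MT2} from Hilbert modular cusps. They rely on McQuillan's observation that the canonical bundle of a Hilbert modular foliation is not torsion along a cusp \cite{McQ08}.

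\section{Preliminaries}

Varieties are quasi-projective over $\C$, and boundaries have rational coefficients. A normal variety $X$ is \emph{potentially klt} if $(X,\Theta)$ is klt for some $\Theta\geq0$. We identify a prime divisor over $X$ with its valuation $v$, and write $A_{X,\Theta}(v)$ for its log discrepancy. For foliations we use the conventions of \cite{CS21}. On a smooth variety the normal bundle $N_\F$ of a co-rank one foliation is $\OO(K_\F-K_X)$. A \emph{separatrix} is an invariant hypersurface, possibly formal.

\begin{definition}[{\cite[Definition 2.8]{CS21}}]
Complex numbers are \emph{non-resonant} if they satisfy no non-trivial linear relation with non-negative integer coefficients. A co-rank one foliation on a smooth threefold is \emph{simple} at a point if, in formal coordinates, $N^*_\F$ is generated by $x_1\cdots x_r\,\eta$, where $1\leq r\leq3$ and
\[
\eta=\sum_{i=1}^r\mu_i\frac{dx_i}{x_i}
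\qquad\text{or}\qquad
\eta=\sum_{i=1}^kp_i\frac{dx_i}{x_i}+\psi(x_1^{p_1}\cdots x_k^{p_k})\sum_{i=2}^r\mu_i\frac{dx_i}{x_i}.
\]
Here the $\mu_i$ are non-resonant, $1\le k\leq r$, the $p_i$ are positive integers, and $\psi\neq0$ is a series with $\psi(0)=0$. Regular points are the case $r=1$.
\end{definition}

The separatrices at a simple point are $\{x_i=0\}$ for $i\leq r$. We will use the normal forms through the following property:
\begin{equation}\label{NR}
\eta=\sum_{i=1}^r\rho_i\frac{dx_i}{x_i},\qquad
\sum_{i=1}^ra_i\rho_i(0)\neq0\quad\text{for all positive integers }a_1,\dots,a_r.
\end{equation}

\begin{definition}[{\cite[Section 3]{CS21}}]
For a prime divisor $P$ on or over $X$, set $\epsilon(P)=0$ if $P$ is invariant and $\epsilon(P)=1$ otherwise. Let $(\F,\Delta)$ be a pair with $\Delta\ge0$.
\begin{enumerate}
\item It is \emph{log canonical} (lc) if $a(P,\F,\Delta)\geq-\epsilon(P)$ for all $P$. The centre of an exceptional divisor for which equality holds is an \emph{lc centre}.
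\item It is \emph{log smooth} if $(X,\Delta)$ is log smooth, $\F$ is simple, and at each point the union of $\Supp\Delta$ and the separatrices has normal crossings.
\item It is \emph{F-dlt} if the components of $\Delta$ are not invariant and have coefficients at most one, and some foliated log resolution extracts only divisors with $a(P,\F,\Delta)>-\epsilon(P)$.
\end{enumerate}
A curve in $X$ is \emph{tangent} to $\F$ if every divisor whose centre is this curve is invariant.
\end{definition}

We collect the results that we quote.

\begin{theorem}\label{FolFacts}
Let $(\F,\Delta)$ be a co-rank one pair on a normal threefold $X$, with $\Delta\geq0$.
\begin{enumerate}
\item \cite{Can04} Every projective birational model of $X$ is dominated by a foliated log resolution.
\item \cite[Lemma 2.9]{CS21} Simple singularities are canonical.
\item \cite[Lemma 3.8 and Theorem 11.3]{CS21} Suppose that $(\F,\Delta)$ is F-dlt. Then it is lc, it is log smooth at the generic point of each lc centre, and every divisor centred at a closed point is invariant.
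\item \cite[Theorem 4.5]{Spi20} Suppose that every divisor centred at a closed point is invariant. Let $\Gamma$ be a projective curve which is not tangent to $\F$. If $(\F,\Delta)$ is lc at the generic point of $\Gamma$, and $\Gamma$ is an lc centre, then $(K_\F+\Delta)\cdot\Gamma\geq0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ClFacts}\leavevmode
\begin{enumerate}
\item \cite{dFH09,Zhu24} Being potentially klt is a Zariski local property. It descends along finite surjective morphisms and along \'etale surjective morphisms of normal varieties.
\item \cite{BCHM,Kol10,GKKP11} A potentially klt variety $Z$ has rational singularities, has quotient singularities in codimension two, and admits a small $\Q$-factorial modification. For every Weil divisor $D$ on $Z$, the algebra $\bigoplus_{m\geq0}\OO_Z(mD)$ is finitely generated.
\item \cite[Theorem A.2]{Fuj00} If $(X,\Theta)$ is an lc threefold, projective over $Z$, and $K_X+\Theta$ is nef over $Z$, then $K_X+\Theta$ is semi-ample over $Z$.
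\end{enumerate}
\end{theorem}

\section{The Divisor of Separatrices}\label{s:sep}

In this section and the next we work in the following situation.

\begin{setup}\label{SU}
Let $f:X\to Z$ be a projective birational morphism of normal threefolds, with $Z$ affine. Let $z\in Z$ be a closed point such that $C=f^{-1}(z)_{\rm red}$ is a curve and $f$ is an isomorphism outside $C$. We assume that:
\begin{enumerate}
\item $X$ is potentially klt;
\item $(\F,\Delta)$ is a co-rank one lc pair on $X$ with $K_\F+\Delta\equiv_f0$;
\item every divisor whose centre is contained in $C$ is invariant.
\end{enumerate}
\end{setup}

After shrinking $Z$, these assumptions are preserved by passing to an \'etale neighbourhood of $z$, to a small projective modification of $X$, or to a finite cover of $X$ which is \'etale in codimension one. For covers we use the Riemann--Hurwitz formula, by which $a(P,\F,\Delta)+\epsilon(P)$ is multiplied by the ramification index.

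If $V\to Z$ is projective and birational, with $V$ normal, we denote by $\F_V$ the induced foliation, and we put
\[
\wh V=V\times_Z\Spec\wh\OO_{Z,z}.
\]
This is an excellent scheme of characteristic zero, so log resolutions and the negativity lemma are available on it. Nefness and ampleness on $\wh V$ are tested on the closed fibre. We use the same letter for a divisor on $V$ and for its pullback to $\wh V$.

A \emph{good resolution} is a foliated log resolution $Y\to X$, with simple singularities adapted to the exceptional divisor as in \cite{Can04}, such that the reduced fibre $E\subset Y$ over $z$ is a divisor. Every model is dominated by a good resolution, and $E$ is invariant by assumption (3).

The formal separatrices at the points of $E$ glue to a formal hypersurface along $E$; see \cite[Section IV]{CC92}, \cite[Lemma 3.5]{CS21} and \cite[Section 2.2]{CMS26}. By Grothendieck's existence theorem, we obtain a reduced normal crossing divisor $S_Y\supset E$ on $\wh Y$. Its germ at each closed point is the union of all the separatrices at that point. Thus $S_Y$ is the sum of all invariant prime divisors of $\wh Y$, and its pushforward $S_V$ to any model $\wh V$ has the same description. We define
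\[
M_V=K_{\F_V}-K_V-S_V,\qquad S=S_X,\qquad M=M_X.
\]
On a good resolution, $\OO(-M_Y)=N^*_{\F_Y}(S_Y)$ is locally generated by the form $\eta$ of \eqref{NR}. The foliation therefore defines a section
\[
\omega\in H^0\big(\wh Y,\Omega^1_Y(\log S_Y)\otimes\OO(M_Y)\big).
\]

The next two lemmas are variants of the comparison results in \cite[Section 3]{CS21} and \cite[Lemma 2.1]{CMS26}.

\begin{lemma}\label{nef}
Let $Y$ be a good resolution and let $\Gamma\subset E$ be an irreducible curve. Then the pullback of $\OO(M_Y)$ to some smooth finite cover of $\Gamma$ has a non-zero section. In particular, $M_Y$ is nef.
\end{lemma}

\begin{proof}
The residue of $\omega$ is a section of $\OO(M_Y)$ on the normalisation $S_Y^\nu$. At a general point of $\Gamma$, every branch of $S_Y$ contains $\Gamma$. By \eqref{NR}, the residue along one of these branches does not vanish at that point. Hence the residue is not identically zero on some curve in $S_Y^\nu$ lying over $\Gamma$.
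\end{proof}

We call a closed point $x\in\wh V$ \emph{almost simple} if the germ $(V,x)$ is the quotient of a smooth germ by a finite group acting freely in codimension one, and the pullback of $\F_V$ to the smooth germ is simple.

\begin{lemma}\label{compare}
Let $\pi:Y\to V$ be a morphism from a good resolution, and assume that $M_V$ is $\Q$-Cartier. Put $R=\pi^*M_V-M_Y$.
\begin{enumerate}
\item We have $R\geq0$, and $\Supp R$ is disjoint from the fibre over any almost simple point.
\item If $V=X$, then $(\wh X,\Delta+S)$ is lc.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $R$ is exceptional, and $-R$ is $\pi$-nef by Lemma \ref{nef}. By the negativity lemma $R\geq0$, and each fibre of $\pi$ is either contained in $\Supp R$ or disjoint from it.

Let $x$ be almost simple. For $m$ sufficiently divisible, let $\sigma$ generate $\OO(-mM_V)$ at $x$. On the smooth cover, $\sigma$ is a unit times $\eta^{\otimes m}$. By \eqref{NR}, the residue of $\sigma$ along some branch of $S_V$ is a function which does not vanish at $x$. On the other hand, $\sigma$ is a section of $N^*_{\F_Y}(S_Y)^{\otimes m}$ with divisor $mR$. So the same function, viewed on the strict transform of that branch, vanishes along $R$. Therefore $\pi^{-1}(x)\not\subset\Supp R$, which proves (1).

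For (2), write $K_{\F_Y}+\Delta_Y=\pi^*(K_\F+\Delta)$. Then
\[
K_Y+\Delta_Y+S_Y-R=\pi^*(K_X+\Delta+S).
\]
The divisor $\Delta_Y+S_Y$ has normal crossing support. Its coefficients are at most one, because $(\F,\Delta)$ is lc. Since $R\geq 0$, the claim follows.
\end{proof}

\begin{lemma}\label{reduce}
After replacing $Z$ by an \'etale neighbourhood of $z$, and $X$ by a small projective modification, we may assume the following. The variety $X$ is klt, the divisors $K_\F$ and $\Delta$ are $\Q$-Cartier, and every component of $S$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $X$.
\end{lemma}

\begin{proof}
The scheme $\wh X\setminus C$ is the punctured spectrum of $\wh\OO_{Z,z}$. It has dimension two and rational singularities, so it is $\Q$-factorial \cite[Proposition 17.1]{Lip69}. Thus a multiple of each component $S_j$ defines a reflexive $\wh\OO_{Z,z}$-module which is invertible away from the closed point. By \cite[Th\'eor\`eme 3]{Elk73}, such a module comes from the henselisation, and hence from an \'etale neighbourhood of $z$. After this base change, a multiple of $S_j$ is linearly equivalent to a Weil divisor of $X$. We conclude by taking a small $\Q$-factorial modification.
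\end{proof}

\section{Residues and Log Terminal Boundaries}\label{s:res}

We keep Setup \ref{SU}. We begin with the relation among the separatrices.

\begin{lemma}\label{residue}
Let $Y$ be a good resolution with $\OO(M_Y)|_E\cong\OO_E$, and let $T_j$ be the components of $S_Y$. Then there are complex numbers $\lambda_j$ such that:
\begin{enumerate}
\item $\sum_j\lambda_j\,T_j\cdot\Gamma=0$ for every curve $\Gamma\subset E$;
\item $\sum_j\lambda_j\,v(T_j)\neq0$ for every divisor $v$ over $\wh Y$ whose centre is contained in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a trivialisation of $\OO(M_Y)|_E$. The normalisation $T_j^\nu$ is integral and proper over a complete local ring, so its closed fibre is connected. The residue of $\omega$ along $T_j$ restricts to a regular function on the reduced closed fibre. This function is constant, and we call its value $\lambda_j$.

To prove (1), we may assume that $\Gamma$ is irreducible. Let $n:\Gamma^\nu\to\Gamma$ be the normalisation. The trivialisation makes $n^*\omega$ a section of $n^*\Omega^1_Y(\log S_Y)$. Choose rational functions $g_j$ on $\wh Y$ with $\operatorname{div}g_j=T_j-H_j$, where $\Gamma\not\subset\Supp H_j$. Consider
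\[
n^*\omega-\sum_j\lambda_j\,n^*\frac{dg_j}{g_j}.
\]
At the generic point of $\Gamma$, its residue along every branch of $S_Y$ is zero. There, the kernel of the residue map is the quotient of $n^*\Omega^1_Y$ by the conormal directions of the branches, and this quotient maps to $\Omega^1_{\Gamma^\nu}$. We obtain a rational $1$-form $\beta$ on $\Gamma^\nu$.

Let $p\in\Gamma^\nu$. Choose formal coordinates at $n(p)$ with $S_Y=\{x_1\cdots x_r=0\}$, and say that $\{x_b=0\}$ is a branch of $T_{j(b)}$. Write
\[
n^*\omega=\sum_{b\leq r}c_b\frac{dx_b}{x_b}+\sum_{b>r}c_b\,dx_b,
\qquad g_j=h_j^{-1}\prod_{j(b)=j}x_b,
\]
so that $h_j$ is a local equation of $H_j$. For $b\leq r$ we have $c_b(p)=\lambda_{j(b)}$. Moreover, $c_b$ is identically equal to $\lambda_{j(b)}$ if $x_b$ vanishes on the germ $(\Gamma^\nu,p)$. Hence
\[
\beta=\sum_{b\leq r,\ n^*x_b\neq0}(c_b-\lambda_{j(b)})\frac{dx_b}{x_b}+\sum_{b>r}c_b\,dx_b+\sum_j\lambda_j\frac{dh_j}{h_j}.
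\]
The first two sums are regular at $p$, so the residue of $\beta$ at $p$ is $\sum_j\lambda_j\ord_ph_j$. By the residue theorem,
\[
0=\sum_j\lambda_j\,H_j\cdot\Gamma=\sum_j\lambda_j\,T_j\cdot\Gamma.
\]

To prove (2), take a general closed point of the centre of $v$, with coordinates as in \eqref{NR}. All the branches $\{x_b=0\}$, $b\le r$, contain the centre. So an extension of $v$ to the completion at this point takes positive integer values $a_b$ on the $x_b$. There is a constant $c\neq0$ with $\lambda_{j(b)}=c\rho_b(0)$ for all $b$. Therefore
\[
\sum_j\lambda_j\,v(T_j)=c\sum_ba_b\rho_b(0)\neq0.\qedhere
\]
\end{proof}

The next lemma combines several formal boundaries into a single algebraic one.

\begin{lemma}\label{general}
Assume that $X$ is klt, and let $N$ be a $\Q$-Cartier divisor on $X$. Let $\Theta_1,\dots,\Theta_k$ be effective $\Q$-Cartier divisors on $\wh X$ such that each $N-\Theta_i$ is semi-ample. Suppose that
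\[
A_X(v)\geq\min_iv(\Theta_i)
\]
for every divisor $v$ whose centre is contained in $C$. Then there is an effective divisor $\Theta\sim_\Q N$ on $X$ such that $(X,\Theta)$ is lc. If the inequality is always strict, we can take $(X,\Theta)$ to be klt.
\end{lemma}

\begin{proof}
Let $m\geq2$ be sufficiently divisible, and let $\mathfrak b$ be the base ideal of $|mN|$. Since $X\setminus C$ is an open subset of the affine variety $Z$, and $C$ has codimension two, $\mathfrak b$ is trivial outside $C$. By flat base change, $\mathfrak b\OO_{\wh X}$ is the base ideal of $mN$ on $\wh X$, so it contains every $\OO(-m\Theta_i)$. Hence $v(\mathfrak b)\leq m\min_iv(\Theta_i)$ for all $v$ centred in $C$. Thus $(X,\mathfrak b^{1/m})$ is lc, or klt in the second case. By Bertini's theorem, we may take $m\Theta$ to be a general member of a finite-dimensional subsystem of $|mN|$ with base ideal $\mathfrak b$.
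\end{proof}

We now come to the main result of this section.

\begin{proposition}\label{torsion}
Suppose that $\OO(M_Y)|_E$ is torsion for some good resolution $Y$. Then $Z$ is potentially klt near $z$.
\end{proposition}

\begin{proof}
The line bundle $\OO(M_Y)|_E$ becomes trivial on a connected finite \'etale cover of $E$. By proper base change, this cover extends to a finite \'etale cover of $Y$ over an \'etale neighbourhood of $z$. By Theorem \ref{ClFacts}(1), we may replace $X$ and $Z$ by their normalisations in its function field. So we may assume that $\OO(M_Y)|_E$ is trivial.

Next we apply Lemma \ref{reduce}, and we replace $Y$ by a higher good resolution $\pi:Y\to X$ of the new $X$. All closed points of a good resolution are almost simple. Hence, by Lemma \ref{compare}(1), the new $M_Y$ is the pullback of the old one, and it is still trivial on $E$. By the negativity lemma $M_Y=\pi^*M$. Therefore
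\[
K_X+\Delta+S=K_\F+\Delta-M\equiv0.
\]
The pair $(\wh X,\Delta+S)$ is lc by Lemma \ref{compare}(2).

Let $\lambda_j$ be as in Lemma \ref{residue}. Let $\varphi_1,\dots,\varphi_k$ be a basis of the dual of the $\Q$-vector space spanned by the $\lambda_j$, and put
\[
L_i=\pi_*\sum_j\varphi_i(\lambda_j)T_j.
\]
This is a $\Q$-Cartier divisor supported on $S$. Intersection numbers are rational, so $\sum_j\varphi_i(\lambda_j)T_j\equiv0$ by Lemma \ref{residue}(1). By the negativity lemma this divisor equals $\pi^*L_i$, and $L_i\equiv0$. Lemma \ref{residue}(2) gives
\begin{equation}\label{pos}
\max_i|v(L_i)|>0\quad\text{for every divisor $v$ centred in $C$.}
\end{equation}

Fix a rational number $\varepsilon>0$ such that $S\pm\varepsilon L_i\geq0$ for all $i$, and define
\[
\Phi(v)=A_{\wh X,\Delta+S}(v)+\varepsilon\max_i|v(L_i)|\geq0.
\]
Every line bundle on $\wh X$ is generated by global sections outside $C$. So we can choose an effective Cartier divisor $G$ such that $-G$ is ample, and such that every lc centre of $(\wh X,\Delta+S)$ contained in $\Supp G$ lies in $C$. We claim that there is a constant $c>0$ with
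\begin{equation}\label{bound}
v(G)\leq c\,\Phi(v)\quad\text{for every divisor $v$ over $\wh X$.}
\end{equation}

Take a log resolution of $(\wh X,\Delta+S+G)$. Replacing $v$ by the monomial valuation with the same values on the components of the resulting simple normal crossing divisor does not change $v(G)$ or $v(L_i)$, and it does not increase the log discrepancy. So it is enough to consider monomial valuations. These form finitely many rational cones. After a finite rational subdivision, $\Phi$ and $v\mapsto v(G)$ are linear on each cone. It remains to see that $\Phi(v)=0$ implies $v(G)=0$ when $v$ spans a ray of the subdivision. The centre of such a $v$ is an lc centre, and it is not contained in $C$ by \eqref{pos}. Hence $v(G)=0$, and the claim follows.

Choose a rational number $0<\delta<1/c$ and put
\[
\Theta_i^\pm=\Delta+S\pm\varepsilon L_i+\delta G\geq0.
\]
Each divisor $-K_X-\Theta^\pm_i\equiv-\delta G$ is ample. If $v$ is centred in $C$, then \eqref{pos} and \eqref{bound} give
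\[
A_X(v)-\min_{i,\pm}v(\Theta_i^\pm)=\Phi(v)-\delta\,v(G)\geq(1-\delta c)\Phi(v)>0.
\]
By Lemma \ref{general} there is a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_\Q0$. Then $(Z,f_*\Theta)$ is klt.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

So far we have only used that $(\F,\Delta)$ is lc. The F-dlt assumption enters through the following lemma.

\begin{lemma}\label{curves}
Let $(\F,\Delta)$ be a co-rank one lc pair on a potentially klt threefold $X$, which is log smooth at the generic point of each lc centre. Then a general point of any irreducible curve $\Gamma\subset X$ is almost simple.
\end{lemma}

\begin{proof}
Near a general point of $\Gamma$, the variety $X$ is the quotient of a smooth germ by a finite group acting freely in codimension one. If the foliation on this germ is generically regular along the preimage of $\Gamma$, we are done. Otherwise, the blow-up of this preimage has an exceptional divisor $P$ of discrepancy at most $-\epsilon(P)$. By the Riemann--Hurwitz formula, $\Gamma$ is then an lc centre of $(\F,\Delta)$. So $X$ is smooth and $\F$ is simple at a general point of $\Gamma$.
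\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
All the statements are local on $Z$. We may therefore assume that $Z$ is affine and that the exceptional locus is a single fibre $C=f^{-1}(z)_{\rm red}$.

\smallskip
\emph{Step 1. If $\lfloor\Delta\rfloor=0$, then every component $\Gamma$ of $C$ is tangent to $\F$.}
We may pass to a small $\Q$-factorial modification. Suppose that $\Gamma$ is not tangent. By Lemma \ref{curves} and \eqref{NR}, on the smooth local cover at a general point of $\Gamma$ the foliation is regular and transverse to the curve. Hence, for divisors with centre $\Gamma$, foliated discrepancies agree with the usual ones. Since $\lfloor\Delta\rfloor=0$, Theorem \ref{FolFacts}(3) shows that $(X,\Delta)$ is klt at the generic point of $\Gamma$.

Let $G$ be an effective divisor with $-G$ ample, so that $\Gamma\subset\Supp G$. Let $t>0$ be the lc threshold of $G$ with respect to $(X,\Delta)$ at the generic point of $\Gamma$. Theorem \ref{FolFacts}(4) gives
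\[
0\leq(K_\F+\Delta+tG)\cdot\Gamma=t\,G\cdot\Gamma<0,
\]
a contradiction. Together with Theorem \ref{FolFacts}(3), this shows that we are in Setup \ref{SU} in all cases.

\smallskip
\emph{Step 2. The easy implications.}
If (4) holds, then $X$ and $Z$ have rational singularities, and (3) follows. Suppose that (3) holds. Then $H^1(C,\OO_C)=0$, which gives (2). Moreover, by the exponential sequence, a line bundle on the germ of $X$ along $C$ is determined by its degrees on the components of $C$. This gives (1).

If (4) holds, Theorem \ref{ClFacts}(2) shows that $\bigoplus_m\OO_Z(\lfloor mf_*D\rfloor)$ is finitely generated. Its relative $\operatorname{Proj}$ is the $D$-flop.

It remains to deduce (4) from either (1) or (2). We apply Lemma \ref{reduce}. The small modification is an isomorphism over the smooth locus, so Lemma \ref{curves} still applies. Its non-trivial fibres are trees of rational curves, so (2) is preserved, and clearly so is (1).

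\smallskip
\emph{Step 3. The divisor $M$ is nef, and we can contract the curves on which it is trivial.}
Let $\pi:Y\to X$ be a good resolution and put $R=\pi^*M-M_Y$. Let $\Gamma$ be a component of $C$, and let $\Gamma'\subset E$ be an irreducible curve dominating it. By Lemmas \ref{compare} and \ref{curves}, we have $R\geq0$ and $\Gamma'\not\subset\Supp R$. Lemma \ref{nef} then gives $\pi^*M\cdot\Gamma'\geq0$. Hence $M$ is nef.

After an \'etale base change, a general very ample divisor on $X$ is finite over $Z$ and splits into disjoint pieces, each meeting $C$ in one point. Consider the sum of those pieces which meet an $M$-positive component of $C$. Its base locus is finite over $Z$, so it is semi-ample by the Zariski--Fujita theorem. It defines a factorisation
\[
X\xrightarrow{\ f'\ }Z'\longrightarrow Z,
\]
where $f'$ contracts exactly the components $\Gamma$ with $M\cdot\Gamma=0$.

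\smallskip
\emph{Step 4. The variety $Z'$ is potentially klt.}
It is enough to check this at a point $z'$ over which the reduced fibre $C'$ of $f'$ is a curve. We choose $Y$ so that its reduced fibre $E'$ over $z'$ is a divisor as well. The line bundle $\OO(M_Y)|_{E'}$ is the same whether we define it using $z$ or $z'$, because in both cases $S_Y$ is locally the union of all separatrices. By Proposition \ref{torsion}, it suffices to show that this line bundle is torsion.

On the connected set $E'$, the divisor $-R\equiv M_Y$ is nef. So $\Supp R$ either contains $E'$ or is disjoint from it, and the first possibility was excluded in Step 3. Thus $M_Y=\pi^*M$ near $E'$. Since $E'$ has normal crossings, $E'\to C'$ factors through the seminormalisation $C''$ of $C'$. Hence we only need to show that a Cartier multiple of $M$ is torsion on $C''$.

Assume (1). By Lemmas \ref{compare}(2), \ref{reduce} and \ref{general}, there is an lc pair $(X,\Theta)$ with $\Theta\sim_\Q\Delta+S$ on $\wh X$. Then $K_X+\Theta\equiv_{f'}0$, so $K_X+\Theta\sim_{\Q,f'}0$ by Theorem \ref{ClFacts}(3). Therefore
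\[
M\sim_\Q(K_\F+\Delta)-(K_X+\Theta)
\]
is torsion on $C'$.

Assume (2). Let $\Gamma$ be a component of $C'$. Since $M\cdot\Gamma=0$, Lemma \ref{nef} shows that a multiple of $M$ is trivial on a finite cover of $\Gamma^\nu$. Taking norms, $M$ is torsion on $\Gamma^\nu$. As $C'$ has no cycles, $\Pic(C'')=\prod_\Gamma\Pic(\Gamma^\nu)$. So $M$ is torsion on $C''$.

\smallskip
\emph{Step 5. The variety $Z$ is potentially klt.}
Since $f'$ is small, Step 4 gives a klt pair $(X,\Theta')$ with $K_X+\Theta'\sim_{\Q,f'}0$. Let $G$ be an effective divisor with $-G$ ample. For rational numbers $0<\delta\ll t\ll1$, put
\[
\Theta''=(1-t)(\Delta+S)+t\Theta'+\delta G.
\]
The pair $(\wh X,\Theta'')$ is klt, because $(\wh X,\Delta+S)$ is lc. The divisor
\[
-(K_X+\Theta'')\equiv(1-t)M-t(K_X+\Theta')-\delta G
\]
is positive on every component of $C$, and hence ample. Lemma \ref{general} gives a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_\Q0$. Its pushforward to $Z$ is klt, which proves (4).
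\end{proof}

\section{Examples}

In this section we prove Theorem \ref{MT2}. We first recall the resolution of a Hilbert modular cusp from \cite{Hir73}.

Let $\mathbb H$ be the upper half plane, and let $\Lambda\subset\operatorname{SL}_2(\mathbb Z[\sqrt3])$ be the principal congruence subgroup of a large level $n$. Let $U$ be an affine \'etale neighbourhood of the cusp $\infty$ in the Baily--Borel compactification of $\mathbb H^2/\Lambda$, smooth away from this point. Let $H\to U$ be the minimal resolution. Its exceptional divisor $B=\sum B_j$ is a cycle of smooth rational curves. The totally positive unit $e=2+\sqrt3$ satisfies $\mathbb Z[\sqrt3]=\mathbb Z+\mathbb Ze$ and $e+e^{-1}=4$. Therefore
\[
B_j^2=-4,\qquad B\cdot B_j=-2.
\]
After changing $U$, we may assume that $H$ carries a line bundle of degree $-1$ on every $B_j$.

Let $\tau_1,\tau_2$ be the coordinates of $\mathbb H^2$. The stabiliser of the cusp acts by
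\[
(\tau_1,\tau_2)\mapsto(a\tau_1+b,\ a^{-1}\tau_2+b'),
\]
where $a$ runs through an infinite cyclic group of positive real numbers. Near $B$, the forms $d\tau_1$ and $d\tau_2$ are a multivalued frame of $\Omega^1_H(\log B)$, and the forms $2\pi i\,d\tau_k$ have positive residue along every $B_j$. The form $d\tau_1\wedge d\tau_2$ is single-valued near $B$, so $K_H+B$ is the pullback of a Cartier divisor on $U$.

Let $\G$ be the foliation $d\tau_2=0$ on $H$. It is regular outside $B$. Near $B$, the line bundle $\OO(K_\G)$ is generated by $d\tau_1$, so it is flat, with monodromy $a\neq1$ around the cycle. Hence its class in $\Pic^0(B)\cong\C^*$ has infinite order, as observed in \cite{McQ08}.

\begin{lemma}\label{noflop}
Let $f:X\to Z$ be a small projective birational morphism of normal threefolds, with $Z$ affine. Let $p:X\to H$ be a surjective morphism which is smooth over $H\setminus B$. Suppose that $\C^*$ acts on $X$ over $H$, with a dense orbit in the general fibre. Let $T\geq0$ be a Cartier divisor supported on $p^{-1}(B)$, such that $-T$ is $f$-ample, and suppose that $p^*K_\G\equiv_f0$. Then the $D$-flop does not exist for $D=T+p^*K_\G$.
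\end{lemma}

\begin{proof}
Suppose that it exists. Then $\bigoplus_mH^0(X,mD)$ is a finitely generated $\C$-algebra, and so is its ring of $\C^*$-invariants. An invariant section of $mD$ is a rational section of $mK_\G$ on $H$ with poles only along $B$. Since $K_\G$ is numerically trivial on $B$, the negativity lemma shows that it has no poles. Thus the ring of invariants is $\bigoplus_mH^0(H,mK_\G)$.

Let $\mathfrak b_m$ be the base ideal of $|mK_\G|$. By finite generation, there is an $m$ with $\mathfrak b_{km}=\mathfrak b_m^k$ for all $k$. On the other hand, $K_\G$ is nef over $U$. So there is an effective anti-ample divisor $G$ such that $lK_\G-G$ is globally generated for all $l\ge 0$. Hence $\ord_{B_1}\mathfrak b_l$ is bounded, and therefore $\ord_{B_1}\mathfrak b_m=0$.

We obtain a section of $mK_\G$ which does not vanish identically on $B_1$. Since $K_\G$ has degree zero on each component of the connected curve $B$, this section vanishes nowhere on $B$. This is impossible, because $K_\G|_B$ has infinite order.
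\end{proof}

\begin{example}[Simple singularities]\label{ex1}
Write $\OO_H(B)=A_1\otimes A_2$, where $A_1$ and $A_2$ have degree $-1$ on every $B_j$. Let $\beta$ be the section which defines $B$, and put
\[
X_0=\{(x,y)\in A_1\oplus A_2\ :\ xy=\beta\}.
\]
The line bundles $A_i^{-1}$ are ample over $U$. So $X_0\to Z=\Spec H^0(X_0,\OO_{X_0})$ is projective and birational, and it contracts exactly the copy of $B$ in the zero section.

The singular points of $X_0$ are ordinary double points $xy=uv$, one over each node $uv=0$ of $B$. Blowing up the Weil divisors $\{x=0\}|_{B_j}$ one after another gives a small projective resolution $X\to X_0$. Let $f:X\to Z$ and $p:X\to H$ be the induced morphisms, and let $\F=p^{-1}\G$.

Near $p^{-1}(B)$, the map $p$ is either smooth or of the form $(x_1,x_2,x_3)\mapsto(x_1x_2,x_3)$, in coordinates adapted to $B$. Thus $p^*B$ is a reduced normal crossing divisor, and $2\pi i\,p^*d\tau_2$ is a closed logarithmic form with positive residue along each of its components. It follows that $\F$ has simple singularities, and that $N^*_\F(p^*B)=p^*N^*_\G(B)$. By adjunction $K_X=p^*K_H$. Hence
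\[
K_\F=p^*K_\G\equiv_f0,
\]
and $f$ is a flopping contraction.

By construction, some divisor supported on $p^{-1}(B)$ is anti-ample over $X_0$. Adding a large multiple of $p^*B$, we get an effective divisor $T$ supported on $p^{-1}(B)$ such that $-T$ is $f$-ample. The action $t\cdot(x,y)=(tx,t^{-1}y)$ lifts to $X$. By Lemma \ref{noflop}, the $D$-flop does not exist for $D=T+K_\F$. This proves case (1) of Theorem \ref{MT2}.
\end{example}

\begin{example}[Canonical singularities]\label{ex2}
Let $\Lambda$ act on $\PP^1$, with coordinate $w$, in the same way as it acts on $\tau_2$. The quotient $(\mathbb H^2\times\PP^1)/\Lambda$ is a $\PP^1$-bundle. It carries the section $w=\tau_2$, and the foliation $dw=0$, which is transverse to the fibres. The stabiliser of a cusp acts on $y=w-\tau_2$ by scalars. Using $y$ as fibre coordinate, we extend the bundle over the resolution of each cusp. By GAGA we obtain an algebraic $\PP^1$-bundle $P\to H$, with a section $\{y=0\}$ and a foliation $\F_P$.

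Near a point over $B$ where $y$ is finite, $\F_P$ is defined by the closed logarithmic form $dw=d\tau_2+dy$. Near a point where $s=1/y$ vanishes, it is defined by
\[
-s\,dw=\frac{ds}{s}-s\,d\tau_2.
\]
Hence $\F_P$ has simple singularities, and so it is canonical.

Let $P'\to H$ be the elementary transform of $P$ along $\{y=\infty\}|_B$. Its fibre coordinate is $y'=\beta y$, where $\beta$ is a local equation of $B$. At a general point over $B$, the sheaves $N^*_{\F_P}$ and $\OO(K_P)$ are generated by $\beta\,dw$ and $\beta\,d\tau_1\wedge d\tau_2\wedge dw$. On $P'$ the corresponding generators are
\[
\beta^2dw=\beta^2d\tau_2+\beta\,dy'-y'd\beta
\qquad\text{and}\qquad
\beta^2d\tau_1\wedge d\tau_2\wedge dw.
\]
On both $P$ and $P'$, the restriction of $2$-forms to the leaves therefore identifies the pullback of $K_H+B$ with the canonical divisor of the foliation. So the two foliations have the same discrepancies, and $\F_{P'}$ is canonical.

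The normal bundle $N$ of the section $\Sigma=\{y'=0\}\subset P'$ has degree $B\cdot B_j=-2$ on each $B_j$. The complement $P'\setminus\Sigma$ is a torsor under $N^{-1}$. Since $N^{-1}\equiv K_H$ over $U$, relative Kawamata--Viehweg vanishing gives $H^1(H,N^{-1})=0$. Hence $P'$ has a section disjoint from $\Sigma$. Let $X$ be the complement of this section, so that $p:X\to H$ is the total space of $N$. Let $\F$ be the restriction of $\F_{P'}$.

As $N^{-1}$ is ample over $U$, the morphism $f:X\to Z=\Spec H^0(X,\OO_X)$ is projective and birational, and it contracts exactly the copy of $B$ in $\Sigma$. The divisor $K_\F=p^*(K_H+B)$ is the pullback of a Cartier divisor on $U$, and hence of one on $Z$. So $K_\F\sim_f0$, and the induced foliation on $Z$ is canonical with Cartier canonical divisor.

By Lemma \ref{noflop} with $T=p^*B$, the $D$-flop does not exist for $D=p^*(B+K_\G)$. Finally, $H^1(X,\OO_X)$ contains $H^1(H,\OO_H)$, which surjects onto $H^1(B,\OO_B)=\C$. Hence $R^1f_*\OO_X\neq0$. It follows that $Z$ does not have rational singularities and, by the projection formula, that $R^1f_*\OO_X(K_\F)\neq0$. This completes the proof of Theorem \ref{MT2}.
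\end{example}

\begin{remark}
In Example \ref{ex1} the foliation is F-dlt, and all four conditions of Theorem \ref{MT} fail. In Example \ref{ex2} condition (1) holds, but the foliation is not F-dlt. Indeed, at a general point of the exceptional curve its transverse linear part is a Jordan block with non-zero eigenvalue, and this singularity is canonical but not simple.
\end{remark}

\end{document}
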